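\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\PV}{\mathop{\rm P.V.}\nolimits}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Cp}{\mathbb{C}_{+}}
\newcommand{\av}[1]{\langle #1\rangle}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\title[The Singularity of a 1D Model for 3D Euler]{On the Rate and Shape of the Finite-Time Blowup of a 1D Model for the 3D Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
We show that the periodic Hou--Luo model preserves complete monotonicity of Fourier coefficients, and we describe the singularity of the solutions in the resulting cone. The cone contains the explicit data for which Hou and Luo proposed the model. The blowup occurs at a single point and at the self-similar rate, it has a single length scale, and the solution obeys matching upper and lower pointwise bounds near it. The transported scalar stays uniformly H\"older continuous and forms a cusp. We also prove, with better constants, the blowup estimate that Hou and Luo derived from an unproved convexity hypothesis. The proofs use no smallness assumption and no computer assistance.

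\section{Background}
In a numerical study of axisymmetric Euler flows in a cylinder, Luo and Hou \cite{lh} observed a nearly self-similar singularity on the wall. To isolate its mechanism, Hou and Luo \cite{hl} restricted the equations to the wall and closed them with a 1D Biot--Savart law. Finite-time blowup has since been proved for this model \cite{chklsy} and for the 3D problem \cite{ch}.

Much less is known about what the singularity looks like. The existing rigorous descriptions come from perturbation theory around a self-similar profile, so they concern data prepared close to that profile. In this note we describe the singularity of the model for the original data of \cite{hl}, and for an infinite-dimensional cone of data containing them.

\section{The 1D Model and Its Invariant Cone}\label{sec_model}
The model is the $L$-periodic system
\begin{equation}\label{eq_hl}
  u_{t}+vu_{z}=0,\qquad \omega_{t}+v\omega_{z}=u_{z},\qquad v_{z}=H\omega,
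\end{equation}
where $v$ has zero mean, $\mu=\pi/L$, and $H\omega(z)=L^{-1}\PV\int_{0}^{L}\omega(y)\cot[\mu(z-y)]\,dy$. The function $u$ matters only up to an additive constant. Smooth data with $\omega_{0}$ of zero mean generate a unique smooth solution on a maximal interval $[0,T)$, and
\begin{equation}\label{eq_bkm}
  T<\infty\quad\Longrightarrow\quad\int_{0}^{T}\norm{v_{z}(t)}_{L^{\infty}}\,dt=\infty;
\end{equation}
see \cite[Theorems 2.1, 2.2 and 3.1]{hl} and \cite{chklsy}. For the data
\begin{equation}\label{eq_data}
  u_{0}=a_{0}\sin^{2}(\mu z),\quad a_{0}>0,\qquad\omega_{0}=0,
\end{equation}
Hou and Luo obtained the estimates
\begin{equation}\label{eq_old}
  -v_{z}(0,t)\geq2c_{0}\tan(\tfrac12c_{0}t),\qquad T\leq\sqrt{2\pi L/a_{0}},\qquad c_{0}=(\tfrac12a_{0}\mu)^{1/2},
\end{equation}
under the hypothesis that $v_{zz}\geq0$ on $(0,\frac12L)$, which they checked numerically.

Choi, Hou, Kiselev, Luo, \v{S}ver\'ak and Yao \cite{chklsy} proved blowup unconditionally for a class of symmetric data containing \eqref{eq_data}; see also \cite{dkx}. Their proof is by contradiction and does not give the rate, the singular set or the shape. On the real line, Chen, Hou and Huang \cite{chh} proved with computer assistance that data close to a numerically constructed profile blow up in an asymptotically self-similar way. The length scale of their solutions is $(T-t)^{c_{l}}$ with $c_{l}\approx2.9987$, and $u$ stays H\"older continuous with exponent close to $\frac13$. Huang, Qin, Wang and Wei \cite{hqww} constructed an exact self-similar solution analytically, with $2<c_{l}<4.53$, and Huang and Li \cite{hli} proved its finite-codimensional stability. The singularity arising from \eqref{eq_data} has been studied numerically, most recently in \cite{rk}. Computations in \cite{chl} indicate that degenerate symmetric data can blow up in a quite different way.

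From now on we scale to $L=\pi$ and normalize $u_{0}(0)=0$. Let $\cK$ be the set of smooth functions
\[
  \phi(z)=\sum_{j\geq1}\phi_{j}\,(1-\cos2jz)
\]
whose coefficients form a completely monotone sequence, that is,
\[
  \sum_{i=0}^{k}(-1)^{i}\binom{k}{i}\phi_{j+i}\geq0,\qquad j\geq1,\ k\geq0.
\]
We call $(u,\omega)$ \emph{admissible} if $u\in\cK\setminus\{0\}$ and $\omega=\phi_{z}$ with $\phi\in\cK$. In that case $v=H\phi=-\sum\phi_{j}\sin2jz$. The data \eqref{eq_data} are admissible, since $(\frac12,0,0,\dotsc)$ is completely monotone. The cone also contains nonanalytic functions, such as the one with $\phi_{j}=\re^{-\sqrt j}$.

\begin{theorem}[Invariant cone]\label{thm_cone}
If $(u_{0},\omega_{0})$ is admissible, then so is $(u(t),\omega(t))$ for all $t\in[0,T)$.
\end{theorem}

Our main result is the following. The constants in $\lesssim$ and $\asymp$ are positive and may depend on the data.

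\begin{theorem}[Structure of the singularity]\label{thm_main}
Let $(u_{0},\omega_{0})$ be admissible. Then $T<\infty$, and the following statements hold.
\begin{enumerate}
\item[(i)] \emph{Location.} The functions $u,\omega,v$ extend holomorphically to the strip $0<\operatorname{Re}z<\pi$ and converge there, locally uniformly, as $t\to T$.
\item[(ii)] \emph{Rate.} For $t$ close to $T$,
\[
  -v_{z}(0,t)=\norm{v_{z}}_{L^{\infty}}\asymp\norm{\omega}_{L^{\infty}}\asymp\frac1{T-t},\qquad\norm{u_{z}}_{L^{\infty}}\asymp\frac1{(T-t)^{2}}.
\]
\item[(iii)] \emph{Length scale.} The function $\ell(t)=-2Hu_{z}(0,t)/u_{zz}(0,t)$ decreases strictly to $0$, and
\[
  2.16<\liminf_{t\to T}\frac{\log\ell(t)}{\log(T-t)}\leq\limsup_{t\to T}\frac{\log\ell(t)}{\log(T-t)}<4.
\]
\item[(iv)] \emph{Shape.} For small $z>0$ define $t_{z}$ by $\ell(t_{z})=z$. There are $z_{0}>0$ and $t_{0}<T$ such that, for $0<z\leq z_{0}$ and $t_{0}\leq t<T$,
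\[
  \omega(z,t)\asymp\frac{\min\{1,z/\ell(t)\}}{T-\min\{t,t_{z}\}},\qquad
  u_{z}(z,t)\asymp\frac{\min\{1,z/\ell(t)\}}{(T-\min\{t,t_{z}\})^{2}}.
\]
\item[(v)] \emph{Cusp.} On $[0,T)$, $u$ is bounded in $C^{2/27}$ and $\omega$ is bounded in $L^{2.16}$. There are $2.16<c_{1}\leq c_{2}<4$ such that, for small $z>0$,
\[
  z^{-1/c_{2}}\lesssim\omega(z,T)\lesssim z^{-1/c_{1}},\qquad u_{z}(z,T)\asymp\omega(z,T)^{2}.
\]
In particular, $u(\cdot,T)$ is H\"older continuous but not in $C^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The data of Hou and Luo]\label{thm_hl}
For the data \eqref{eq_data}, with any period $L$ and no further hypothesis,
\[
  -v_{z}(0,t)\geq2\sqrt3\,c_{0}\tan\bigl(c_{0}t/\sqrt3\bigr)\quad\text{on }[0,T),\qquad\sqrt{L/a_{0}}\leq T\leq\sqrt{3\pi L/(2a_{0})}.
\]
In particular, \eqref{eq_old} holds.
\end{theorem}

For $L=\pi$ and $a_{0}=1$ this gives $1.77<T<3.85$; the value computed in \cite{rk} is about $2.118$.

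Theorem \ref{thm_main} gives self-similarity up to constant factors. We do not prove that the rescaled solution converges to a profile, or that the quotient in (iii) has a limit; one expects the profile and the exponent of \cite{chh}. We also do not decide whether $v$ is convex for the data \eqref{eq_data}, since our argument does not use that property.

The idea of working in a class of functions with preserved monotonicity properties is close to \cite{hqww}, where monotonicity and convexity are preserved by a fixed-point map for profiles. Our class is preserved by the evolution itself. Its elements are superpositions of poles on the imaginary axis; solutions with singularities on that axis appear, for a related scalar model, in \cite{lss}.

To describe this representation, put
\[
  s=\sin^{2}z,\qquad X=\tan z,\qquad\lambda=\kappa^{2}-1,\qquad q=\frac{\kappa-1}{\kappa+1},\qquad\kappa\geq1.
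\]
Summation of geometric series gives
\begin{gather*}
  \psi_{\kappa}(z):=\frac{s}{1+\lambda s}=\frac{X^{2}}{1+\kappa^{2}X^{2}}=\frac{2}{\kappa(\kappa+1)^{2}}\sum_{j\geq1}q^{j-1}(1-\cos2jz),\\
  H\psi_{\kappa}=-\frac{\sin z\cos z}{\kappa(1+\lambda s)}.
\end{gather*}
By Hausdorff's theorem \cite[Chapter III]{widder}, a sequence $(\phi_{j})_{j\geq1}$ is completely monotone if and only if it consists of the integrals of $q^{j-1}$ against a positive measure on $[0,1]$. If the $\phi_{j}$ decay rapidly, this measure integrates every power of $(1-q)^{-1}=\frac12(\kappa+1)$. Hence a smooth function $\phi$ lies in $\cK$ if and only if
\begin{equation}\label{eq_rep}
  \phi=\int_{[1,\infty)}\psi_{\kappa}\,dm(\kappa)
\end{equation}
for a finite positive measure $m$, and then all moments of $m$ are finite.

In Section \ref{sec_blowup} we assume Theorem \ref{thm_cone} and derive the blowup rate, the length scale and Theorem \ref{thm_hl}. Section \ref{sec_proofs} contains the proof of Theorem \ref{thm_cone}, which is independent of Section \ref{sec_blowup}, and the pointwise estimates.

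\section{The Finite-Time Blowup of the 1D Model}\label{sec_blowup}

\subsection{Basic Identities}
Let $m$ and $n$ be the time-dependent measures representing $\phi=\int_{0}^{z}\omega$ and $u$ in \eqref{eq_rep}. Then $\omega=f\sin2z$ and $v=-S\sin z\cos z$, where
\begin{equation}\label{eq_fS}
  f=\int\frac{dm}{(1+\lambda s)^{2}},\qquad S=\int\frac{dm}{\kappa(1+\lambda s)}=\int\frac{(1+X^{2})\,dm}{\kappa(1+\kappa^{2}X^{2})}.
\end{equation}
In the variable $X$,
\begin{equation}\label{eq_X}
  \omega=\int\frac{2X(1+X^{2})}{(1+\kappa^{2}X^{2})^{2}}\,dm,\qquad v=-\int\frac{X\,dm}{\kappa(1+\kappa^{2}X^{2})},
\end{equation}
and $u_{z}$ is given by the formula for $\omega$ with $n$ in place of $m$. Set $M_{j}=\int\kappa^{j}\,dm$, $N_{j}=\int\kappa^{j}\,dn$, and
\begin{gather*}
  G=M_{-1}=-v_{z}(0),\qquad K=N_{-1}=-Hu_{z}(0),\qquad E=M_{-3},\\
  \tau(t)=\int_{0}^{t}G(t')\,dt',\qquad Q(t)=\int_{0}^{t}\re^{\tau(t')-\tau(t)}\,dt'.
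\end{gather*}
Note that $\ell=K/N_{0}$. Since the Fourier coefficients $\phi_{j}$ and $u_{j}$ are nonnegative,
\begin{equation}\label{eq_sup}
  \norm{v_{z}}_{L^{\infty}}=G,\qquad\norm{\omega}_{L^{\infty}}\leq G,\qquad\norm{u_{z}}_{L^{\infty}}\leq K.
\end{equation}

\begin{lemma}\label{lem_id}
We have $G'=K+F$, $K'=(1-\gamma)GK$ and $E'\leq u_{0}(\pi/2)$, where
\[
  F=\iint\frac{1+(\kappa\sigma)^{-1}}{(\kappa+\sigma)^{2}}\,dm(\kappa)\,dm(\sigma),\qquad
  \gamma=\iint\frac{\kappa^{2}-1}{(\kappa+\sigma)^{2}}\,\frac{dm(\kappa)\,dn(\sigma)}{\kappa\sigma GK}.
\]
In particular, for $t>0$ we have $G>0$, $0\leq\gamma\leq1$, and $F\leq\frac14G(G+E)\leq\frac12G^{2}$.
\end{lemma}

\begin{proof}
Write $[g]=\frac2\pi\int_{0}^{\infty}g\,dX$, $\Pi_{\kappa}=1+\kappa^{2}X^{2}$ and $\Pi_{\sigma}=1+\sigma^{2}X^{2}$. The identity $[\Pi_{\kappa}^{-1}\Pi_{\sigma}^{-1}]=(\kappa+\sigma)^{-1}$ and its derivatives in $\kappa$ and $\sigma$ give
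\begin{gather*}
  \Bigl[\frac{2X^{2}}{\Pi_{\kappa}\Pi_{\sigma}^{2}}\Bigr]=\frac1{\sigma(\kappa+\sigma)^{2}},\qquad
  \Bigl[\frac{2}{\Pi_{\kappa}\Pi_{\sigma}^{2}}\Bigr]=\frac{2\kappa+\sigma}{(\kappa+\sigma)^{2}},\\
  \Bigl[\frac{2X^{4}}{\Pi_{\kappa}^{2}\Pi_{\sigma}^{2}}\Bigr]=\frac1{\kappa\sigma(\kappa+\sigma)^{3}},\qquad
  \Bigl[\frac{2X^{2}}{\Pi_{\kappa}^{2}\Pi_{\sigma}^{2}}\Bigr]=\frac1{(\kappa+\sigma)^{3}}.
\end{gather*}
Since $G=\frac2\pi\int_{0}^{\pi/2}\omega\cot z\,dz$, the $\omega$-equation and an integration by parts yield
\[
  G'-K=[(v/X)_{X}\,\omega]=\iint\frac{2\kappa\,(1+(\kappa\sigma)^{-1})}{(\kappa+\sigma)^{3}}\,dm(\kappa)\,dm(\sigma).
\]
After symmetrization this is $F$. Since $K=[u/X^{2}]$,
\[
  K'=-[vu_{z}/X^{2}]=\iint\frac{2\kappa\sigma+\sigma^{2}+1}{\kappa\sigma(\kappa+\sigma)^{2}}\,dm(\kappa)\,dn(\sigma)=(1-\gamma)GK.
\]
Finally, $E=\frac2\pi\int_{0}^{\pi/2}\omega\tan z\,dz$, and $Xv$ is nonincreasing in $X$. Hence
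\[
  E'=N_{-3}+[(Xv)_{X}\,\omega]\leq N_{-2}=u(\pi/2,t)=u_{0}(\pi/2).
\]
The bound on $F$ follows from $(\kappa+\sigma)^{2}\geq4\kappa\sigma$, $M_{-2}^{2}\leq GE$ and $E\leq G$.
\end{proof}

The sign $F\geq0$ was found in \cite{hl} and is also an instance of the pointwise inequality in \cite{bkp}. We shall need bounds for $F$ from both sides.

For $t'\leq t$, let $A_{t,t'}(z)$ be the position at time $t'$ of the particle that is at $z$ at time $t$. Then
\begin{equation}\label{eq_char}
\begin{aligned}
  u(z,t)&=u(A_{t,t'}(z),t'),\\
  \omega(z,t)&=\omega_{0}(A_{t,0}(z))+\int_{0}^{t}u_{z}(A_{t,t'}(z),t')\,dt'.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem_w}
For $t>0$, the quantity $w=QK/G$ satisfies $w\leq1$ and $\gamma\geq\frac14w^{2}-E/G$.
\end{lemma}

\begin{proof}
By \eqref{eq_sup}, $\partial_{z}A_{t,t'}\leq\re^{\tau(t)-\tau(t')}$. Since $\omega_{0}$ and $u_{z}$ are nonnegative on $[0,\pi/2]$, \eqref{eq_char} gives $\omega\geq Qu_{z}$ there, and so $\phi\geq Qu$. Integrating against $X^{-2}(1+\sigma^{2}X^{2})^{-1}dX$, we get
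\[
  \int\frac{dm(\kappa)}{\kappa+\sigma}\geq Q\int\frac{dn(\kappa)}{\kappa+\sigma},\qquad\sigma\geq0.
\]
For $\sigma=0$ this is $w\leq1$. Integration against $dn(\sigma)/\sigma$ and symmetrization on the right give
\[
  \iint\frac{dm(\kappa)\,dn(\sigma)}{\sigma(\kappa+\sigma)}\geq\tfrac12QK^{2}.
\]
Thus $\kappa/(\kappa+\sigma)$ has mean at least $w/2$ under the probability measure $dm\,dn/(\kappa\sigma GK)$, and its square has mean at least $w^{2}/4$. The mean of $(\kappa+\sigma)^{-2}$ is at most that of $\kappa^{-2}$, which is $E/G$.
\end{proof}

Next we use the Taylor coefficients at the origin. In the variable $s$, \eqref{eq_hl} reads
\begin{equation}\label{eq_s}
  u_{t}=2s(1-s)Su_{s},\qquad f_{t}=2s(1-s)Sf_{s}+(1-2s)Sf+u_{s}.
\end{equation}
Up to $O(s^{2})$ we have $u_{s}=N_{0}-2(N_{2}-N_{0})s$, $f=M_{0}-2(M_{2}-M_{0})s$ and $S=G-(M_{1}-G)s$. Comparing coefficients, we find
\begin{align*}
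  N_{0}'&=2GN_{0},&N_{2}'&=4GN_{2}+2(M_{1}-G)N_{0},\\
  M_{0}'&=GM_{0}+N_{0},&M_{2}'&=3GM_{2}+\tfrac12(M_{1}-3G)M_{0}+N_{2}.
\end{align*}
Put $\nu=N_{0}(0)>0$ and
\[
  P=\re^{-\tau}M_{0},\quad W=\re^{-3\tau}M_{2},\quad R^{2}=\nu^{-1}\re^{-4\tau}N_{2}+C_{0},\quad\Delta=PR^{2}-W.
\]
Here the constant $C_{0}\geq0$ is chosen so that $\Delta(0)\geq0$, with $C_{0}=0$ if $\omega_{0}=0$. The four equations become
\begin{equation}\label{eq_PR}
\begin{gathered}
  N_{0}=\nu\re^{2\tau},\qquad P'=\nu\re^{\tau},\qquad RR'=\re^{-2\tau}(M_{1}-G)\geq0,\\
  \Delta'=\tfrac32PRR'+\re^{-2\tau}PG+C_{0}P'.
\end{gathered}
\end{equation}
In particular $\Delta>0$ for $t>0$, so that $\vartheta:=W/(PR^{2})\in(0,1)$. Let $\alpha=P/R$. H\"older's inequality gives $M_{1}^{2}\leq M_{0}M_{2}$, $N_{0}^{3}\leq K^{2}N_{2}$ and $M_{0}^{3}\leq G^{2}M_{2}$. Jensen's inequality gives $F\geq M_{0}^{4}/(4M_{1}^{2})$. Therefore
\begin{equation}\label{eq_mom}
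  \frac{R'}{R}\leq\alpha\sqrt\vartheta,\qquad K\geq\frac{P'}{R},\qquad G\geq\frac{\alpha}{\sqrt\vartheta},\qquad F\geq\frac{\alpha^{2}}{4\vartheta}.
\end{equation}
It follows that $D:=G-\alpha$ is positive for $t>0$, and that
\begin{equation}\label{eq_D}
  D'=K+F-\frac{P'}R+\alpha\frac{R'}R\geq\alpha\frac{R'}{R}+\frac{\alpha^{2}}{4\vartheta}.
\end{equation}

\subsection{The Blowup Rate}
For $t>0$ we introduce the scale-invariant quantities
\[
  a=\frac\alpha G,\quad b=\frac1{QG},\quad k=\frac K{G^{2}}=wb,\quad p=\frac{R'}{RG},\quad y=\frac{KR}{P'},\quad\varepsilon=\frac{G'}{G^{2}}.
\]
By \eqref{eq_mom}, $0\leq p\leq a<1\leq y$. A dot denotes $d/d\tau=G^{-1}d/dt$, and $o(1)$ refers to the limit $t\to T$.

\begin{prop}\label{prop_rate}
We have $T<\infty$, $\tau\to\infty$, $E=o(G)$ and $\liminf b\geq\frac38$. For $t$ close to $T$, each of $a,b,k,w,y,\varepsilon,\gamma$ lies between two positive constants. Consequently
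\begin{equation}\label{eq_scales}
\begin{gathered}
  G\asymp(T-t)^{-1},\qquad K\asymp G^{2},\qquad M_{0}\asymp G/\ell,\qquad N_{0}\asymp G^{2}/\ell,\\
  M_{2}\lesssim M_{0}\ell^{-2},\qquad N_{2}\lesssim N_{0}\ell^{-2}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
We first show that $\tau\to\infty$ and $E=o(G)$, whether or not $T$ is finite. Recall that $G$ is increasing and $E\lesssim1+t$. If $T<\infty$, the claim follows from \eqref{eq_bkm}. If $T=\infty$, then \eqref{eq_mom} and \eqref{eq_D} give
\[
  (\log(P'/R))'=G-R'/R\geq D\geq D(1)>0,\qquad t\geq1.
\]
So $K$, and with it $G$, grows at least exponentially, and the claim follows again. Lemmas \ref{lem_id} and \ref{lem_w} now yield
\begin{equation}\label{eq_key}
  k\leq\varepsilon\leq wb+\tfrac14+o(1),\qquad\gamma\geq\tfrac14w^{2}-o(1),\qquad w\leq1.
\end{equation}

From $Q'=1-GQ$ we get
\begin{equation}\label{eq_b}
  \dot b/b=1-b-\varepsilon.
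\end{equation}
The right-hand side lies between $\frac34-2b-o(1)$ and $1-b$. Hence $\frac38-o(1)\leq b\leq1+o(1)$. The logarithmic $\tau$-derivative of $\re^{\tau}Q$ is $b$, so $\re^{\tau}Q\to\infty$. Since $P=P(0)+\nu\re^{\tau}Q$, we conclude that
\begin{equation}\label{eq_P}
  M_{0}=(1+o(1))QN_{0},\qquad\dot P/P=b+o(1),\qquad ay=(1+o(1))w.
\end{equation}
Therefore
\begin{equation}\label{eq_log}
  \frac{\dot a}a=b-p-\varepsilon+o(1),\quad\frac{\dot y}y=p-\gamma,\quad\frac{\dot k}k=1-\gamma-2\varepsilon,\quad\frac{\dot\ell}\ell=-1-\gamma.
\end{equation}

The main point is a lower bound for $a/y^{2}$. By \eqref{eq_key} and \eqref{eq_log},
\begin{align*}
  \frac{d}{d\tau}\log\frac a{y^{2}}&=b-3p-\varepsilon+2\gamma+o(1)\\
  &\geq\tfrac38(1-w)-\tfrac14+\tfrac12w^{2}-3a-o(1)\geq\tfrac7{128}-3a-o(1).
\end{align*}
Let $c_{*}=1/(64\cdot65^{2})$, and let $\tau$ be large. If $a>\frac1{64}$, then $y\leq65$ by \eqref{eq_P}, and so $a/y^{2}>c_{*}$. Thus, whenever $a/y^{2}\leq c_{*}$, we have $a\leq\frac1{64}$, and $\log(a/y^{2})$ increases at rate at least $\frac1{200}$. Hence $a/y^{2}\geq c_{*}$ from some time on.

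Since $a<1\leq y$, both $a$ and $y$ then lie between positive constants. The same holds for $w$ by \eqref{eq_P}, for $k=wb$, and for $\varepsilon$ and $\gamma$ by \eqref{eq_key}. Now $(1/G)'=-\varepsilon$ and $G\to\infty$ imply $T<\infty$ and $G\asymp(T-t)^{-1}$. The remaining bounds follow from $\ell=K/N_{0}=y/(R\re^{\tau})$, \eqref{eq_P} and $\vartheta<1$.
\end{proof}

Fix $t_{0}<T$ such that these bounds hold on $[t_{0},T)$, and put $\tau_{0}=\tau(t_{0})$. We are free to move $t_{0}$ closer to $T$.

\subsection{The Length Scale}
We prove Theorem \ref{thm_main}(iii). By \eqref{eq_log}, $\ell$ decreases strictly to $0$. Take any sequence $\tau_{j}\to\infty$. After passing to a subsequence, we may assume that the averages over $[\tau_{0},\tau_{j}]$ of the finitely many bounded quantities below converge. We denote the limits by $\av{\cdot}$ and write $\bar\gamma=\av\gamma$.

The functions $\log k$, $\log b$ and $\log y$ are bounded, so \eqref{eq_b} and \eqref{eq_log} give
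\[
  \av\varepsilon=\tfrac12(1-\bar\gamma),\qquad\av b=\tfrac12(1+\bar\gamma),\qquad\av p=\bar\gamma.
\]
Since $\log(T-t)=-\log G+O(1)$ and $\dot G/G=\varepsilon$, along our sequence
\[
  \frac{\log\ell}{\log(T-t)}\longrightarrow\frac{1+\bar\gamma}{\av\varepsilon}=\frac{2(1+\bar\gamma)}{1-\bar\gamma}.
\]
It therefore suffices to show that $\frac1{26}<\bar\gamma<\frac13$.

\emph{Lower bound.} Averaging $\dot b=b-b^{2}-b\varepsilon$, we get
\[
  \av{b^{2}}\leq\av b-\tfrac38\av\varepsilon=\tfrac1{16}(5+11\bar\gamma).
\]
By \eqref{eq_key}, $\av{wb}\geq\frac14(1-2\bar\gamma)$ and $\av{w^{2}}\leq4\bar\gamma$. If $\bar\gamma\leq\frac1{26}$, the Cauchy--Schwarz inequality gives
\[
  \tfrac{576}{676}\leq(1-2\bar\gamma)^{2}\leq4\bar\gamma(5+11\bar\gamma)\leq\tfrac{564}{676},
\]
which is false.

\emph{Upper bound.} Suppose that $\bar\gamma\geq\frac13$, and let $\bar\vartheta=\av{p\vartheta}/\bar\gamma$. By \eqref{eq_PR},
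\[
  \frac{\dot\Delta}{\Delta}\geq\frac{3p}{2(1-\vartheta)}.
\]
On the other hand $\Delta\leq PR^{2}$, and the logarithmic derivative of $PR^{2}$ is $b+2p+o(1)$. We average over $[\tau_{0},\tau_{j}]$, apply Jensen's inequality with the weight $p$, and let $j\to\infty$. This gives $3\bar\gamma\leq(1+5\bar\gamma)(1-\bar\vartheta)$, so $\bar\vartheta\leq\frac58$. Since $a\geq p\vartheta^{-1/2}$, Jensen's inequality also gives
\[
  \av a\geq\tfrac13\sqrt{8/5}>0.42.
\]
Let $h(\vartheta)=\vartheta^{-1/2}+\frac14\vartheta^{-2}$. This function is decreasing and log-convex, so $\sqrt h$ is decreasing and convex. By \eqref{eq_D},
\[
  \frac{\dot D}{D}\geq\frac{ap+a^{2}/(4\vartheta)}{1-a}\geq\frac{p^{2}h(\vartheta)}{1-a}.
\]
Because $D\leq G$, the averages of the right-hand side have upper limit at most $\av\varepsilon\leq\frac13$. Applying the inequalities of Jensen and Cauchy--Schwarz to the averages of $p\sqrt{h(\vartheta)}$, we obtain
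\[
  0.21<\tfrac19h(\tfrac58)\leq\av\varepsilon\,(1-\av a)<\tfrac13\cdot0.58<0.2.
\]
This contradiction proves (iii). \qed

If $\vartheta$ is simply replaced by $1$, the last argument returns the number $2+2\sqrt{8/5}\approx4.53$ obtained in \cite{hqww} for an exact self-similar solution.

\subsection{Proof of Theorem \ref{thm_hl}}
If $(u,\omega)$ is a $\pi$-periodic solution, then
\[
  a_{0}\,u(\mu z,\sqrt{a_{0}\mu}\,t),\qquad\sqrt{a_{0}\mu}\,\omega(\mu z,\sqrt{a_{0}\mu}\,t)
\]
is an $L$-periodic one. So we may take $u_{0}=\sin^{2}z$, and we must show that
\[
  G\geq\sqrt6\tan(t/\sqrt6),\qquad\sqrt\pi\leq T\leq\tfrac12\sqrt6\,\pi.
\]
Here $\nu=K(0)=R(0)=1$ and $G(0)=P(0)=0$. Put $\chi=\re^{\tau/3}=1+\xi^{2}$ with $\xi\geq0$. Since $M_{1}\leq\re^{2\tau}PR$, \eqref{eq_PR} gives
\begin{equation}\label{eq_R}
  R'\leq P-G\chi^{-6}/R.
\end{equation}

We claim that $R<\chi^{2}$ for $t>0$. For small $t$ this holds because $R\leq1+O(t^{3})$ by \eqref{eq_R}, while $\chi^{2}=1+\frac13t^{2}+O(t^{3})$. Suppose that equality first occurs at $t_{1}>0$. On $[0,t_{1}]$ we have $G'\geq\re^{\tau}/R\geq\chi$, so $GG'\geq3\chi'$ and $G\geq\sqrt6\,\xi$. With $\eta=\xi^{2}$, it follows that
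\[
  P=\int_{0}^{\tau}\frac{\chi^{3}}{G}\,d\tau'\leq\sqrt6\int_{0}^{\xi}(1+x^{2})^{2}\,dx\leq G\bigl(1+\tfrac23\eta+\tfrac15\eta^{2}\bigr).
\]
Since $(\chi^{2})'=\frac23G\chi^{2}$, \eqref{eq_R} shows that at $t_{1}$
\[
  (R-\chi^{2})'\leq G\bigl(\tfrac13-g(\eta)\bigr),\qquad g(\eta)=\tfrac23\eta+\tfrac7{15}\eta^{2}+(1+\eta)^{-8}.
\]
For $\eta\geq\frac25$, the first two terms of $g$ already exceed $\frac13$. For $\eta\leq\frac25$, we use that $g$ is convex, with $g(\frac14)>0.363$ and $-0.18<g'(\frac14)<0$, to get $g(\eta)>0.336$. So $(R-\chi^{2})'<0$ at $t_{1}$, which is impossible.

Hence $G\geq\sqrt6\,\xi$ on all of $[0,T)$, and $\xi'=\chi G/(6\xi)\geq(1+\xi^{2})/\sqrt6$ for $t>0$. This gives $\xi\geq\tan(t/\sqrt6)$, and with it the lower bound on $G$ and the upper bound on $T$.

Finally, Lemma \ref{lem_id} gives $K\leq\re^{\tau}$ and $d(G^{2})/d\tau\leq2\re^{\tau}+G^{2}$. Thus $G^{2}\leq2\tau\re^{\tau}$, and
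\[
  T=\int_{0}^{\infty}\frac{d\tau}G\geq\int_{0}^{\infty}\frac{d\tau}{\sqrt{2\tau\re^{\tau}}}=\sqrt\pi.\qed
\]

\section{Proof of the Invariance and of the Pointwise Estimates}\label{sec_proofs}

\subsection{Stieltjes Functions}
Let $\Omega=\mathbb C\setminus(-\infty,0]$, and let $\Cp$ be the open upper half-plane. We use two classical facts \cite[Theorem 6.2 and Corollary 7.4]{ssv}. In both, $g$ is holomorphic in $\Omega$ and nonnegative on $(0,\infty)$, and the conclusion holds with a finite positive measure $\rho$ on $[0,\infty)$.
\begin{enumerate}
\item[(S)] If $\operatorname{Im}g\leq0$ on $\Cp$ and $g(s)=O(1)$ as $s\downarrow0$, then $g(s)=\int(1+\lambda s)^{-1}d\rho(\lambda)$.
\item[(B)] If $\operatorname{Im}g\geq0$ on $\Cp$ and $g(s)=O(s)$ as $s\downarrow0$, then $g(s)=\int s(1+\lambda s)^{-1}d\rho(\lambda)$.
\end{enumerate}
We also note that $(1+\lambda s)/(1+\lambda)$ lies on the segment joining $1$ to $s$. Hence
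\begin{equation}\label{eq_seg}
  \abs{1+\lambda s}\gtrsim\kappa^{2}\qquad\text{for $s$ in a compact subset of $\Omega$}.
\end{equation}

In the next two lemmas, $v=H\phi$ is any velocity field for which $\phi$ is smooth in $(z,t)$ and $\phi(\cdot,t)\in\cK$. We let $A=A_{t,t'}$, $t'\leq t$, be its backward flow. The first lemma is an instance of Loewner's construction of holomorphic self-maps as flows.

\begin{lemma}\label{lem_flow}
There is a holomorphic function $B$ on $\Omega$ such that $B(\sin^{2}z)=\sin^{2}A(z)$ for $0<z\leq\pi/2$, $B>0$ on $(0,\infty)$, and $B(\Cp)\subset\Cp$.
\end{lemma}

\begin{proof}
The function $S(s,t)$ in \eqref{eq_fS} is holomorphic in $s\in\Omega$ and locally bounded. It is continuous in $t$ for $s\in(0,1)$, so it is jointly continuous by Vitali's theorem. In the variable $s$, the backward flow solves
\[
  \frac{d\sigma}{dr}=2\sigma(1-\sigma)S(\sigma,t-r),\qquad\sigma(0)=s,\qquad0\leq r\leq t-t'.
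\]
We consider this equation for all $s\in\Omega$. If $s>0$, then $\sigma$ stays between $s$ and $1$. If $s\in\Cp$, then $\zeta=\sigma/(1-\sigma)$ starts in $\Cp$ and satisfies
\[
  \frac{d\zeta}{dr}=2\int\Bigl(\frac\zeta{\kappa^{2}}+\Bigl(1-\frac1{\kappa^{2}}\Bigr)\frac{\zeta}{1+\kappa^{2}\zeta}\Bigr)\frac{dm}\kappa.
\]
The integrand has positive imaginary part, and its modulus is at most $\abs\zeta(1+1/\operatorname{Im}\zeta)$. So $\operatorname{Im}\zeta$ is nondecreasing, and $\zeta$ stays in a compact subset of $\Cp$. The lower half-plane is handled by conjugation. Thus the solution exists for every $s\in\Omega$, and $B(s)=\sigma(t-t')$ has the stated properties.
\end{proof}

The next lemma says that the cone is preserved both when $\psi$ is transported and when its derivative is transported. The second assertion rests on the classical product formula for Stieltjes kernels; see \cite{hw}.

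\begin{lemma}\label{lem_comp}
If $\psi\in\cK$, then $\psi\circ A$ and $\int_{0}^{z}\psi'\circ A$ belong to $\cK$.
\end{lemma}

\begin{proof}
Both functions are smooth, even and $\pi$-periodic, and vanish at $0$. The inequalities defining $\cK$ are linear, so by \eqref{eq_rep} we may take $\psi=\psi_{\kappa}$. Then $\psi\circ A=B/(1+\lambda B)$. This function satisfies the hypotheses of (B), so it has the form \eqref{eq_rep}.

For the second function, $\sin2A=2\sqrt{B(1-B)}$ gives, on $(0,\pi/2)$,
\[
  \psi_{\kappa}'\circ A=g_{1}(s)\,g_{2}(s)\sin2z,\qquad
  g_{1}=\frac{\sqrt{B/s}}{1+\lambda B},\qquad g_{2}=\frac{\sqrt{(B-1)/(s-1)}}{1+\lambda B}.
\]
Applying (B) to $B$ itself and using $B(1)=1$, we get
\[
  \frac Bs=\int\frac{d\rho(\lambda')}{1+\lambda's},\qquad\frac{B-1}{s-1}=\int\frac{d\rho(\lambda')}{(1+\lambda')(1+\lambda's)}.
\]
Both quotients map $\Omega$ into $\Omega$ and have nonpositive imaginary part on $\Cp$. Hence $g_{1}$ and $g_{2}$ are holomorphic in $\Omega$, positive on $(0,\infty)$ and bounded as $s\downarrow0$, and their arguments are nonpositive on $\Cp$. On $\Cp$ we also have $0\leq\arg(1+\lambda B)\leq\arg B\leq\arg(B-1)<\pi$. Therefore
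\[
  \arg g_{1}\geq-\tfrac12(\arg B+\arg s)>-\pi,\qquad\arg g_{2}\geq-\tfrac12\bigl(\arg(B-1)+\arg(s-1)\bigr)>-\pi.
\]
So (S) applies to $g_{1}$ and to $g_{2}$. By the identity
\[
  \frac1{(1+\lambda_{1}s)(1+\lambda_{2}s)}=\int_{0}^{1}\frac{dx}{\bigl(1+(x\lambda_{1}+(1-x)\lambda_{2})s\bigr)^{2}},
\]
we conclude that $g_{1}g_{2}=\int(1+\lambda's)^{-2}d\tilde\rho(\lambda')$ for a finite positive measure $\tilde\rho$. Integrating in $z$ gives a function of the form \eqref{eq_rep}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_cone}}
Let $(u^{0},\omega^{0})=(u_{0},\omega_{0})$ for all times. Given $\omega^{j}$, with velocity $v^{j}$, let $(u^{j+1},\omega^{j+1})$ be the smooth solution of the linear system
\[
  u^{j+1}_{t}+v^{j}u^{j+1}_{z}=0,\qquad\omega^{j+1}_{t}+v^{j}\omega^{j+1}_{z}=u^{j+1}_{z}
\]
with data $(u_{0},\omega_{0})$. It is given by \eqref{eq_char}, with the flow of $v^{j}$. By Lemma \ref{lem_comp} and induction, every iterate is admissible at every time.

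The iterates converge to the solution for a short time, by the usual energy estimates. Indeed, $\mathcal E_{j}=\norm{u^{j}_{z}}_{H^{1}}^{2}+\norm{\omega^{j}}_{H^{1}}^{2}$ satisfies
\[
  \mathcal E_{j+1}'\leq C(1+\mathcal E_{j}^{1/2})\,\mathcal E_{j+1}.
\]
So the $\mathcal E_{j}$ are uniformly bounded on an interval $[0,t_{*}]$ whose length depends only on $\mathcal E_{0}$. On compact subsets of $[0,t_{*}]\cap[0,T)$, the errors $d_{j}=\norm{u^{j}_{z}-u_{z}}_{L^{2}}^{2}+\norm{\omega^{j}-\omega}_{L^{2}}^{2}$ satisfy $d_{j+1}'\leq C(d_{j+1}+d_{j})$ and $d_{j}(0)=0$. Hence $d_{j}\to0$.

The inequalities defining $\cK$ pass to the limit. The limit is smooth, and $u$ is nonconstant because it is transported. So the solution is admissible on $[0,t_{*}]\cap[0,T)$. Its $H^{2}\times H^{1}$ norm is bounded on compact subintervals of $[0,T)$, so finitely many repetitions cover each of them. \qed

\subsection{Decay Away from the Inner Scale}
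We now regard all functions as functions of $X\in(0,\infty)$ and $t\in[t_{0},T)$. A particle path $Y(t)$ satisfies $Y'=-S(Y)\,Y$. From \eqref{eq_fS} and \eqref{eq_X}, $S$ is nonincreasing in $X$, and
\begin{equation}\label{eq_pt}
  \abs{v_{z}}\leq S\leq G,\qquad u_{z}\leq2u/X.
\end{equation}
We may assume $\ell\leq1$. By \eqref{eq_X}, Jensen's inequality and \eqref{eq_scales},
\begin{equation}\label{eq_inner}
  \omega\asymp M_{0}X\asymp GX/\ell,\qquad u_{z}\asymp N_{0}X\asymp G^{2}X/\ell\qquad\text{for }X\leq\ell.
\end{equation}
By \eqref{eq_log} and Proposition \ref{prop_rate}, there is $c>0$ such that, along every particle path,
\begin{equation}\label{eq_out}
  c\leq\gamma\leq\frac d{d\tau}\log\frac Y\ell=1+\gamma-\frac{S(Y)}{G}\leq2.
\end{equation}
Below, $c$ may decrease from line to line.

\begin{lemma}\label{lem_tail}
If $t_{0}$ is close enough to $T$, there is $\delta\in(0,1)$ such that $S(X,t)\lesssim G\,(\ell/X)^{\delta}$ for $0<X\leq1$ and $t_{0}\leq t<T$.
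\end{lemma}

\begin{proof}
We have $M_{-1}\lesssim M_{0}\ell$ and $M_{2}\lesssim M_{0}\ell^{-2}$. By Chebyshev's inequality, there is a constant $\Lambda$ such that at least half of the mass of $m$ lies in $[1/(\Lambda\ell),\Lambda/\ell]$. Choose $t_{0}$ so that $2\Lambda\ell\leq1$. Then
\begin{equation}\label{eq_gap}
  S(\ell/2)-S(\ell)=\int\frac{\frac34\ell^{2}(\kappa^{2}-1)\,dm}{\kappa(1+\frac14\kappa^{2}\ell^{2})(1+\kappa^{2}\ell^{2})}\gtrsim M_{0}\ell\gtrsim G.
\end{equation}

Let $Y$ be a particle path with $Y(t_{1})\geq\ell(t_{1})$ for some $t_{1}\geq t_{0}$, and put $\tau_{1}=\tau(t_{1})$. By \eqref{eq_out}, $Y\geq\ell$ for $t\geq t_{1}$. Define
\[
  K_{Y}=\frac2\pi\int_{0}^{Y}\frac{u_{X}}X\,dX\leq K.
\]
The measure $u_{X}\,dX$ is carried by the flow, so
\[
  \bigl(\log(YK_{Y})\bigr)'=\frac{2}{\pi K_{Y}}\int_{0}^{Y}\bigl(S(X)-S(Y)\bigr)\frac{u_{X}}{X}\,dX.
\]
The integrand is nonnegative. By \eqref{eq_inner} and \eqref{eq_gap}, the integral over $(0,\ell/2)$ is at least $cGN_{0}\ell=cGK$. So the right-hand side is at least $cG$. At time $t_{1}$ we have $YK_{Y}\geq\frac2\pi u(Y)$, and $u(Y)$ is constant in time. Hence, by \eqref{eq_pt},
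\[
  u_{z}(Y(t),t)\leq\frac{2u(Y)}{Y}\lesssim K\re^{-c(\tau-\tau_{1})}\asymp G^{2}\re^{-c(\tau-\tau_{1})}.
\]
We integrate the $\omega$-equation along $Y$. Since $\dot G\geq cG$ and $\omega\leq G$ at time $t_{1}$, we get
\begin{equation}\label{eq_omY}
  \omega(Y(t),t)\lesssim(1+\tau-\tau_{1})\,G\,\re^{-c(\tau-\tau_{1})}\lesssim G\,\re^{-c(\tau-\tau_{1})/2}.
\end{equation}

Now let $\ell(t)\leq X\leq1$, and follow the path through $(X,t)$ backward. If it meets the curve $Y=\ell$ in $[t_{0},t]$, let $t_{1}$ be the meeting time; then $X/\ell(t)\leq\re^{2(\tau-\tau_{1})}$ by \eqref{eq_out}. Otherwise let $t_{1}=t_{0}$; then $X/\ell(t)\leq1/\ell(t)\lesssim\re^{2(\tau-\tau_{1})}$ by \eqref{eq_log}. In both cases \eqref{eq_omY} gives
\[
  \omega(X,t)\lesssim G\,(\ell/X)^{\delta}
\]
for some $\delta\in(0,1)$. For $X\leq\ell$ this bound follows from \eqref{eq_sup}.

Finally, \eqref{eq_X} at $X=2^{-j}$ shows that
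\[
  \int_{[2^{j},2^{j+1})}\frac{dm}\kappa\lesssim\omega(2^{-j},t)\lesssim G\,(2^{j}\ell)^{\delta},\qquad j\geq0.
\]
For $X\leq1$ it follows that $S(X)\lesssim G\sum_{j\geq0}(2^{j}\ell)^{\delta}/(1+4^{j}X^{2})\lesssim G\,(\ell/X)^{\delta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Finiteness of $T$ and part (iii) were proved in Section \ref{sec_blowup}. Part (ii) follows from \eqref{eq_sup}, \eqref{eq_scales}, and \eqref{eq_inner} at $X=\ell$.

\emph{Proof of} (i). The map $z\mapsto\sin^{2}z$ sends the strip into $\Omega$, where $u$, $f$ and $S$ are holomorphic. On compact subsets of $\Omega$, \eqref{eq_seg} gives
\[
  \abs f+\abs S\lesssim E,\qquad\abs u\lesssim N_{-2}=u_{0}(\pi/2).
\]
By Lemma \ref{lem_id}, $E$ is bounded on $[0,T)$. By Cauchy's estimates and \eqref{eq_s}, $u_{t}$ and $f_{t}$ are bounded on compact subsets of $0<s<1$. So $u$ and $f$ converge there as $t\to T$. The same holds for $S$, because
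\[
  S_{t}=\frac{-H\phi_{t}}{\sin z\cos z},
\]
and $\phi_{t}$ is bounded in $L^{1}$ and in $C^{1}_{\rm loc}(0,\pi)$. For the $L^{1}$ bound, integrate the $\omega$-equation from $\pi/2$ to write, for $0<z<\pi/2$,
\[
  \phi_{t}(z)-\phi_{t}(\pi/2)=-\int_{z}^{\pi/2}(u_{z}-v\omega_{z})\,dz';
\]
the constant $\phi_{t}(\pi/2)$ is annihilated by $H$ and may be discarded. We have $\abs{v\omega_{z}}\lesssim S\omega$ on $(0,\pi/4]$ by \eqref{eq_X}, and $S\omega\lesssim z^{-1}$ there uniformly in $t$, by the bounds in (iv) and (v) proved below. (Those proofs do not use the convergence of $S$.) Hence the right-hand side is $O(1+\abs{\log z})$, which is integrable. Vitali's theorem now gives locally uniform convergence of $u$, $f$ and $S$ in $\Omega$.

\emph{Proof of} (iv). For $X\leq\ell(t)$ the estimates are \eqref{eq_inner}. Let $Y$ be the path with $Y(t_{1})=\ell(t_{1})$, where $t_{1}\geq t_{0}$. By \eqref{eq_out}, $Y/\ell\geq\re^{c(\tau-\tau_{1})}$ for $t\geq t_{1}$. Lemma \ref{lem_tail} then gives
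\[
  \int_{t_{1}}^{T}S(Y(t),t)\,dt\lesssim\int_{\tau_{1}}^{\infty}\re^{-c\delta(\tau-\tau_{1})}\,d\tau\lesssim1.
\]
Along $Y$ we have $(\log Y)'=-S$ and $\abs{(\log u_{z})'}=\abs{v_{z}}\leq S$. Together with \eqref{eq_inner}, this shows that for $t_{1}\leq t<T$
\[
  Y(t)\asymp\ell(t_{1}),\qquad u_{z}(Y(t),t)\asymp G(t_{1})^{2}.
\]
Also $\omega$ increases along $Y$, by at most $CG(t_{1})^{2}(T-t_{1})\lesssim G(t_{1})$. So $\omega(Y(t),t)\asymp G(t_{1})$.

The path with $t_{1}=t_{0}$ stays above some $X_{0}>0$, and paths do not cross. Hence every point $(X,t)$ with $\ell(t)\leq X\leq X_{0}$ lies on one of these paths. For such a point, $\ell(t_{z})=z\asymp X\asymp\ell(t_{1})$. Since $-\dot\ell/\ell\geq1$, we get $\abs{\tau(t_{z})-\tau_{1}}\lesssim1$. Since $\dot G/G$ is bounded, $G(t_{1})\asymp G(t_{z})\asymp(T-t_{z})^{-1}$. The inner and outer estimates agree up to constants when $z\asymp\ell(t)$, so (iv) follows with $z_{0}=\arctan X_{0}$.

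\emph{Proof of} (v). By (iii), there are $2.16<c_{1}\leq c_{2}<4$ with $(T-t)^{c_{2}}\lesssim\ell(t)\lesssim(T-t)^{c_{1}}$. Equivalently,
\[
  z^{1/c_{1}}\lesssim T-t_{z}\lesssim z^{1/c_{2}}.
\]
By (iv), $\omega\lesssim z^{-1/c_{1}}$ and $u_{z}\lesssim z^{-2/c_{1}}$ near $0$, uniformly in $t$. Away from $0$ both are bounded, by \eqref{eq_seg}. The dyadic argument at the end of the proof of Lemma \ref{lem_tail} then also gives $S\lesssim z^{-1/c_{1}}$, so that $S\omega\lesssim z^{-1}$, as used in (i).

Since $1-2/c_{1}>\frac2{27}$ and $c_{1}>2.16$, the uniform bounds in $C^{2/27}$ and $L^{2.16}$ follow. Letting $t\to T$ in (iv), we get
\[
  \omega(z,T)\asymp(T-t_{z})^{-1},\qquad u_{z}(z,T)\asymp(T-t_{z})^{-2},
\]
which gives the stated estimates at time $T$. Finally, $u(0,T)=0$ and $u(z,T)\gtrsim z^{1-2/c_{2}}$ with $1-2/c_{2}<\frac12$. So $u(\cdot,T)\notin C^{1/2}$. \qed

\end{document}
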